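\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bL}{\mathbf L}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bGamma}{\boldsymbol\Gamma}
\newcommand{\bLambda}{\boldsymbol\Lambda}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bOmega}{\boldsymbol\Omega}

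\title{A Short Derivation of the Optimal Block Transceivers
with Decision Feedback Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Xu,
Davidson, Zhang and Wong on the precoder and decision feedback detector
that jointly minimize the mean squared error (MSE) of a block
transmission system. One argument covers both the zero-forcing and the
minimum MSE detector, for all block sizes and power budgets. The main
simplification is in the equal-diagonal QR decomposition, which is
usually constructed one mode at a time. We obtain it in a single step
from the fact that the eigenvalues of a weighted cyclic shift all have
the same modulus. This also yields a closed form for the unitary factor
of the precoder: it is the Gram--Schmidt orthonormalization of a
row-weighted Fourier matrix. The matching lower bound needs neither
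majorization nor a separate determinant maximization theorem.
\end{abstract}

\section{Introduction}

Many communication links, including multicarrier and multiple antenna
systems, carry their data in blocks that can be detected separately. A
block decision feedback detector (BDFD) decides on the symbols of a
block in turn, using each decision to cancel interference on those that
remain~\cite{CioffiForney}. When the transmitter knows the channel, it
is natural to ask which combination of precoder and detector gives the
smallest mean squared error (MSE). Xu, Davidson, Zhang and Wong answered
this question for the zero-forcing (ZF) and minimum MSE (MMSE)
detectors~\cite[Props.~1 and~2]{Xu}. Their optimal precoder loads the
strongest eigenmodes of the channel, uniformly in the ZF case and by
waterfilling in the MMSE case, and mixes the symbols by a unitary matrix
that makes the error white. Closely related designs were obtained
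in~\cite{ZKW,JLH-GMD,UCD,ZDW}, and majorization theory later extended
them to other objectives~\cite{PalomarJiang,SD1,SD2}.

Our purpose is to simplify the proof of that theorem. The derivation
in~\cite{Xu}, like the compact later one in~\cite{SD1}, first eliminates
the feedforward matrix and then imports two results. One is the solution
of a determinant maximization problem~\cite{Witsenhausen}. The other,
which holds the main difficulty, is the equal-diagonal QR (or geometric
mean) decomposition. The existence of this decomposition follows from
Horn's theorem on prescribed eigenvalues and singular
values~\cite{Horn}, and it is also a case of Kostant's decomposition
$G=KNK$~\cite{Kostant}. Constructions appear
in~\cite{KS,LiMathias,ZKW,GMD}. The simplest one that we
know~\cite{GMD} is an induction over the modes. Each stage selects two
remaining gains on opposite sides of the geometric mean, permutes them
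into position, solves for a pair of plane rotations, and checks that the
gains left over have the same geometric mean. The recursion
in~\cite{Xu} computes a new eigendecomposition at each stage.

That induction can be removed. The decomposition only needs a matrix
with the given singular values whose eigenvalues have equal
\emph{moduli}, because the phases can be absorbed by a unitary factor. A
weighted cyclic shift is such a matrix, and this gives the three-line
proof of Lemma~\ref{lem:shift}. Its eigenvectors are explicit, so the
precoder has a closed form (see the Appendix). We also prove the lower
bound directly, for both detectors at once. That proof needs no
optimization over the receiver, no matrix inversion lemma, no eigenvalue
interlacing and no optimality conditions.

Several ingredients are borrowed. The plan of bounding the MSE by a
determinant and then attaining the bound is that of~\cite{Xu}. The
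augmented channel matrix is used in~\cite{Hassibi,UCD}, and our
determinant estimate is a variant of the usual argument by Hadamard's
inequality and waterfilling; e.g.,~\cite{Telatar}. The spectrum of a
weighted cyclic shift is well known, and the telescoping weights in the
Appendix are a classical device for writing a diagonal matrix as a
commutator; cf.~\cite{Goto}. Our contribution is the use of the shift to
obtain the equal-diagonal decomposition and the precoder, which we have
not seen elsewhere, and the resulting short proof of the whole theorem.

\textit{Notation:} Matrices are complex, $(\cdot)^H$ is the conjugate
transpose, $|\bX|$ is the determinant, and $\bX\succeq\mathbf Y$ means
that $\bX-\mathbf Y$ is positive semidefinite. A \emph{unit upper
triangular} matrix is upper triangular with ones on its diagonal. We
write $(x)_+=\max\{x,0\}$.

\section{Block-by-block Transmission}

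We work with the model of~\cite{Xu}. A vector $\mathbf s$ of $M$ symbols
is sent through a $K\times M$ precoder $\bF$ and a nonzero $P\times K$
channel $\bH$, with $K,P\geq M$. The receiver observes
$\mathbf y=\bH\bF\mathbf s+\mathbf v$. The symbols and the noise are
uncorrelated and have zero mean. Their covariances are $\bI$ and a
positive definite matrix $\bR_{vv}$, respectively.

The detector consists of an $M\times P$ feedforward matrix $\bW$ and a
strictly upper triangular feedback matrix $\bB$. Thus $\bU=\bI+\bB$ is
unit upper triangular. As in~\cite{Xu}, the decisions that are fed back
are taken to be correct. The error at the decision point is then
$\bW\mathbf y-\bU\mathbf s$, and its covariance is
\begin{equation}\label{eq:Ree}
\bR_{ee}=(\bU-\bW\bH\bF)(\bU-\bW\bH\bF)^H+\bW\bR_{vv}\bW^H .
\end{equation}
The arithmetic MSE is $\tr(\bR_{ee})/M$, and the geometric MSE is
$|\bR_{ee}|^{1/M}$.

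\section{Minimum MSE Transceivers}
\label{sec:main}

The problem is to minimize $\tr(\bR_{ee})/M$ over $(\bF,\bB,\bW)$
subject to $\tr(\bF\bF^H)\leq p_0$, where $p_0>0$. A parameter $t$ will
distinguish the two detectors:
\begin{itemize}
\item $t=0$ (ZF): we also require $\bW\bH\bF=\bU$, and we assume
$\operatorname{rank}(\bH)\geq M$, which is necessary for this.
\item $t=1$ (MMSE): $\bW$ is unrestricted, and no rank assumption is
made.
\end{itemize}

Apart from the spectral theorem and the QR decomposition, we use three
textbook facts~\cite{HJ}. First, an $M\times M$ matrix $\bX\succeq0$
satisfies
\begin{equation}\label{eq:amgm}
|\bX|^{1/M}\leq\tr(\bX)/M ,
\end{equation}
by the arithmetic-geometric mean inequality. Second,
$\bX\succeq\mathbf Y\succeq0$ implies $|\bX|\geq|\mathbf Y|$. Third,
every square matrix equals $\bS\bT\bS^H$ for some unitary $\bS$ and
upper triangular $\bT$ (Schur's theorem).

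Write $\bH^H\bR_{vv}^{-1}\bH=\bV\bLambda\bV^H$, with $\bV$ unitary and
$\bLambda=\diag(\lambda_1,\dots,\lambda_K)$, where
$\lambda_1\geq\dots\geq\lambda_K\geq0$. Let $\tilde\bV_k$ consist of the
first $k$ columns of $\bV$. Choose the level $\nu>0$ so that the powers
\begin{equation}\label{eq:p}
p_i=(\nu-t/\lambda_i)_+,\qquad 1\leq i\leq M,
\end{equation}
sum to $p_0$, with $p_i=0$ if $\lambda_i=0$. This is possible because
the sum grows continuously from $0$ to $\infty$ with $\nu$. Define
positive numbers $\gamma_i$ and $g$ by
\begin{equation}\label{eq:gamma}
\gamma_i^2=t+\lambda_ip_i=\max\{t,\nu\lambda_i\},\qquad
g^M=\prod_{i=1}^M\gamma_i ,
\end{equation}
and let $\bGamma=\diag(\gamma_1,\dots,\gamma_M)$. We will show that no
feasible transceiver has an MSE below $g^{-2}$, and then construct one
with $\bR_{ee}=g^{-2}\bI$.

\subsection{Lower bound}

Take any feasible transceiver, and set
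\[
\bE=\begin{bmatrix}\bU-\bW\bH\bF&\ \bW\bR_{vv}^{1/2}\end{bmatrix},\qquad
\bG=\begin{bmatrix}t\bI\\ \bR_{vv}^{-1/2}\bH\bF\end{bmatrix}.
\]
For either detector, $\bE\bE^H=\bR_{ee}$ and $\bE\bG=\bU$. In particular
$\bG$ has full column rank, so
\[
\bC=\bG^H\bG=t\bI+\bF^H\bV\bLambda\bV^H\bF
\]
is invertible. Since $\bG\bC^{-1}\bG^H$ is an orthogonal projector,
\[
\bR_{ee}\succeq\bE\bG\bC^{-1}\bG^H\bE^H=\bU\bC^{-1}\bU^H .
\]
As $|\bU|=1$, it follows that $|\bR_{ee}|\geq|\bC|^{-1}$.

To bound $|\bC|$, use the QR decomposition $\bF^H\bV=\bZ\bL^H$, in which
$\bZ$ is an $M\times M$ unitary matrix and $\bL=\bV^H\bF\bZ$ is zero
above its diagonal. Let $x_i$ be the squared norm of column $i$ of
$\bL$, so that $\sum_ix_i=\tr(\bF\bF^H)\leq p_0$. That column meets only
the eigenvalues $\lambda_i,\dots,\lambda_K$. Hence the $i$th diagonal
entry of $\bZ^H\bC\bZ=t\bI+\bL^H\bLambda\bL$ is at most
$t+\lambda_ix_i$. Applying \eqref{eq:amgm} to
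$\bGamma^{-1}\bZ^H\bC\bZ\bGamma^{-1}$ gives
\begin{align}
\frac{|\bC|^{1/M}}{g^2}
&\leq\frac1M\sum_{i=1}^M\frac{t+\lambda_ix_i}{\gamma_i^2}
=1+\frac1M\sum_{i=1}^M\frac{\lambda_i}{\gamma_i^2}(x_i-p_i)\notag\\
&\leq1+\frac1{M\nu}\sum_{i=1}^M(x_i-p_i)\leq1 .\label{eq:det}
\end{align}
The second inequality holds term by term. Indeed, by \eqref{eq:gamma}
we have $\lambda_i/\gamma_i^2\leq1/\nu$, with equality if $p_i>0$, while
$x_i-p_i\geq0$ if $p_i=0$. Therefore every feasible transceiver
satisfies
\begin{equation}\label{eq:bound}
\tr(\bR_{ee})/M\geq|\bR_{ee}|^{1/M}\geq|\bC|^{-1/M}\geq g^{-2}.
\end{equation}

\subsection{Achieving the bound}

The construction rests on the following lemma.

\begin{lemma}\label{lem:shift}
Let $\bGamma$ be an $M\times M$ diagonal matrix whose diagonal entries
are positive and have geometric mean $g$. There are unitary matrices
$\bPsi,\bQ$ and a unit upper triangular matrix $\bU$ such that
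\begin{equation}\label{eq:gmd}
\bGamma\bPsi=g\,\bQ\bU .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\bPi$ be the cyclic shift, which sends each coordinate vector to
the next and the last to the first. In $M$ applications of
$\bGamma\bPi$, a coordinate vector goes once around the cycle and
collects each $\gamma_i$ once, so $(\bGamma\bPi)^M=g^M\bI$. Thus, in a
Schur form $\bGamma\bPi\bS=\bS\bT$, every diagonal entry of $\bT$ has
modulus $g$. That is, $\bT=g\,\bOmega\bU$ with $\bOmega$ diagonal and
unitary and $\bU$ unit upper triangular. Take $\bPsi=\bPi\bS$ and
$\bQ=\bS\bOmega$.
\end{IEEEproof}

Given any solution of \eqref{eq:gmd}, choose $\bB=\bU-\bI$ and
\begin{subequations}\label{eq:design}
\begin{align}
\bF&=\tilde\bV_M\diag(\sqrt{p_1},\dots,\sqrt{p_M})\,\bPsi,\\
\bW&=\bU\bC^{-1}\bF^H\bH^H\bR_{vv}^{-1}.\label{eq:W}
\end{align}
\end{subequations}
This precoder has power $p_0$, and it gives
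$\bC=\bPsi^H\bGamma^2\bPsi=g^2\bU^H\bU$. Moreover,
\[
\bU-\bW\bH\bF=\bU-\bU\bC^{-1}(\bC-t\bI)=t\,\bU\bC^{-1}.
\]
Hence the ZF constraint holds when $t=0$, and in both cases
$\bE=\bU\bC^{-1}\bG^H$. Consequently
\begin{equation}\label{eq:white}
\bR_{ee}=\bU\bC^{-1}\bU^H=g^{-2}\bI ,
\end{equation}
and equality holds throughout \eqref{eq:bound}.

This completes the proof. The next two subsections only substitute
$t=0$ and $t=1$, so as to put the result in the form given
in~\cite{Xu}.

\subsection{Zero-forcing BDFD}

For $t=0$ we have $p_i=p_0/M$ and $\gamma_i^2=p_0\lambda_i/M$. The
matrix in \eqref{eq:W} is the pseudo-inverse receiver
$\bU(\bR_{vv}^{-1/2}\bH\bF)^+\bR_{vv}^{-1/2}$. Equations
\eqref{eq:bound} and \eqref{eq:white} therefore give the first half of
the theorem.

\begin{proposition}\label{prop:zf}
Suppose that $\operatorname{rank}(\bH)\geq M$. Over all ZF-BDFD
transceivers of power at most $p_0$, the arithmetic and geometric MSEs
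both have the minimum value
\[
\sigma^2=\frac M{p_0}\Bigl(\prod_{i=1}^M\lambda_i\Bigr)^{-1/M}.
\]
Equation \eqref{eq:gmd} with
$\bGamma=\sqrt{p_0/M}\,\diag(\sqrt{\lambda_1},\dots,\sqrt{\lambda_M})$
has a solution. For every solution, the transceiver with
$\bF=\sqrt{p_0/M}\,\tilde\bV_M\bPsi$, $\bB=\bU-\bI$ and $\bW$ as in
\eqref{eq:W} is feasible and has $\bR_{ee}=\sigma^2\bI$.\hfill$\Box$
\end{proposition}

\subsection{MMSE-BDFD}

For $t=1$, let $p_1,\dots,p_q$ be the positive powers in
\eqref{eq:p}.\footnote{This is the integer $q=\min\{r,M\}$
of~\cite{Xu}, where $r$ is the largest $k$ with $\lambda_k>0$ and
$h(k)=\sum_{j\leq k}(\lambda_k^{-1}-\lambda_j^{-1})<p_0$. Indeed, $h$ is
non-decreasing, and for $k\leq M$ it equals the total power in
\eqref{eq:p} at level $1/\lambda_k$. So for such $k$ we have $h(k)<p_0$
exactly when $1/\lambda_k<\nu$, that is, when $p_k>0$.}
Then $\nu=(p_0+\sum_{j\leq q}\lambda_j^{-1})/q$, and $\gamma_i^2$ equals
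$\nu\lambda_i$ for $i\leq q$ and $1$ for $i>q$. Since
\[
\bC\bF^H\bH^H=\bF^H\bH^H\bR_{vv}^{-1}(\bR_{vv}+\bH\bF\bF^H\bH^H),
\]
the matrix in \eqref{eq:W} is the usual MMSE receiver
$\bU\bF^H\bH^H(\bR_{vv}+\bH\bF\bF^H\bH^H)^{-1}$. The optimum is thus the
same whether $\bW$ is left free or is required to have this form, and we
have the second half of the theorem.

\begin{proposition}\label{prop:mmse}
Over all MMSE-BDFD transceivers of power at most $p_0$, the arithmetic
and geometric MSEs both have the minimum value
\[
\sigma^2=q^{q/M}\Bigl(p_0+\sum_{j=1}^q\lambda_j^{-1}\Bigr)^{-q/M}
\prod_{j=1}^q\lambda_j^{-1/M}.
\]
Equation \eqref{eq:gmd} with
$\bGamma=\diag(\sqrt{\nu\lambda_1},\dots,\sqrt{\nu\lambda_q},1,\dots,1)$
has a solution. Let $\bPhi$ be the $q\times q$ diagonal matrix with
entries $(\nu-\lambda_i^{-1})^{1/2}$. For every solution, the
transceiver with
$\bF=\tilde\bV_q[\,\bPhi\ \ \mathbf 0_{q\times(M-q)}]\bPsi$,
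$\bB=\bU-\bI$ and $\bW$ as in \eqref{eq:W} is feasible and has
$\bR_{ee}=\sigma^2\bI$.\hfill$\Box$
\end{proposition}

In~\cite{Xu}, the matrix $\bPsi$ is the output of a recursion whose only
role is to solve \eqref{eq:gmd}. The propositions above hold for every
solution, however it is computed, and the Appendix supplies one in
closed form. Note also that for $t=1$ the Gaussian mutual information is
$\log|\bC|$. By \eqref{eq:det}, the precoder in
Proposition~\ref{prop:mmse} maximizes it.

\section{Bit Error Rate Performance}

For completeness, we recover the error rate consequences drawn
in~\cite{Xu}, using the same convexity argument. Symbol $i$ has
signal-to-interference-and-noise ratio $1/[\bR_{ee}]_{ii}-t$ at the
decision point. By \eqref{eq:bound} the largest $[\bR_{ee}]_{ii}$ is at
least $g^{-2}$, so the design \eqref{eq:design} maximizes the smallest
of these ratios.

For uniformly loaded square QAM, the bit error rate is approximated
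in~\cite{Xu} by $\tilde P_e=\frac1M\sum_if([\bR_{ee}]_{ii})$, where
\[
f=\alpha f_\beta+\zeta f_{9\beta},\qquad
f_b(x)=\erfc\sqrt{b(1/x-t)} .
\]
The constants $\alpha,\beta>0$ and $\zeta\geq0$ depend on the
constellation. With $\rho=1/x-t>0$, we have
$f_b'(x)=\sqrt{b/(\pi\rho)}\,e^{-b\rho}x^{-2}>0$ and
\[
x^2f_b''(x)/f_b'(x)=b+1/(2\rho)-2x\geq b-3x/2 .
\]
So $f$ is increasing and convex on the interval
$J=\{x:0<x\leq2\beta/3,\ tx<1\}$, which is the regime of
moderate-to-high signal-to-noise ratio. If a feasible transceiver has
all $[\bR_{ee}]_{ii}$ in $J$, then \eqref{eq:bound} and Jensen's
inequality give $g^{-2}\in J$ and
\[
\tilde P_e\geq f\bigl(\tr(\bR_{ee})/M\bigr)\geq f(g^{-2}).
\]
By \eqref{eq:white}, the design \eqref{eq:design} attains this value.

\section{Conclusion}

We have derived the optimal ZF and MMSE decision feedback transceivers
of~\cite{Xu} by one elementary argument. The lower bound comes from a
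projection, a QR decomposition and two uses of the arithmetic-geometric
mean inequality. It is attained by triangularizing a weighted cyclic
shift. The gain is in the proof and in the explicit form of the
precoder, and we claim no computational advantage over the rotations
of~\cite{GMD}. In particular, our unitary factor is generally complex,
as the model allows, whereas those rotations are real.

\appendix[Closed Form for Lemma~\ref{lem:shift}]

Schur's theorem can be replaced by a single Gram--Schmidt
orthonormalization, which gives a second, explicit proof of the lemma.
Let $\omega=e^{2\pi\sqrt{-1}/M}$, and define the $M\times M$ matrix
$\bX$ by
\[
[\bX]_{ik}=d_i\,\omega^{(i-1)(k-1)},\qquad
d_i=\prod_{\ell<i}\frac{\gamma_\ell}{g}.
\]
This is a Fourier matrix with positively weighted rows, so it is
invertible. Let $\bOmega=\diag(1,\omega^{-1},\dots,\omega^{-(M-1)})$.
Since $\gamma_id_i=g\,d_{i+1}$ and $d_{M+1}=d_1=1$, row $i$ of
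$\bGamma\bX$ is $g$ times row $i+1$ (modulo $M$) of $\bX\bOmega$. That
is,
\[
\bGamma\bX=g\,\bPi^H\bX\bOmega .
\]
Substituting the QR decomposition $\bX=\bPsi\bR$ yields
\[
\bGamma\bPsi=g\,(\bPi^H\bPsi\bOmega)\,(\bOmega^H\bR\bOmega\bR^{-1}).
\]
The first factor in parentheses is unitary. The second is a product of
upper triangular matrices whose diagonals cancel, so it is unit upper
triangular. Thus \eqref{eq:gmd} holds with $\bPsi$ the Q-factor of $\bX$
and $\bU=\bOmega^H\bR\bOmega\bR^{-1}$. The $\gamma_i$ need not be
ordered or distinct.

\end{document}
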